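\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,theorem,a4wide}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{thm}{Theorem.}[section]
\newtheorem{cor}[thm]{Corollary.}
\newtheorem{lem}[thm]{Lemma.}
\newtheorem{prop}[thm]{Proposition.}}
{\theorembodyfont{\rmfamily}
\newtheorem{rem}[thm]{Remark.}}

\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\Endproof}{\hspace*{\fill}$\Box$\par\medskip}
\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
{\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bf}}
\makeatother

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qab}{\mathbb{Q}^{\rm ab}}
\newcommand{\Gur}{\mathcal{G}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Gal}{{\rm Gal}}
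\newcommand{\Tr}{{\rm Tr}}
\numberwithin{equation}{section}

\title{Rigid triples and unramified extensions of cyclotomic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection*{Background.}
Let $\Qab$ be the union of all cyclotomic fields, and let $\Gur$ be the Galois
group over $\Qab$ of its maximal everywhere unramified extension. After Brumer
\cite{Bru} had determined the class group of $\Qab$, Uchida \cite{Uch83} asked
what can be said about $\Gur$. He proved that $\Gur$ has cohomological dimension
at most one and that its maximal prosolvable quotient is free prosolvable of
countable rank \cite{Uch82}. This leaves the unramified inverse Galois problem
over $\Qab$:
\begin{quote}
Which nonsolvable finite groups, and first of all which simple groups, are
quotients of $\Gur$?
\end{quote}
A folklore conjecture predicts that every finite group is the Galois group of
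an unramified extension of a quadratic field (cf.\ \cite{BCG}). It would imply
that all simple groups occur.

The alternating groups do occur, by \cite{Uch70} and \cite{Yam}. Using division
points of elliptic curves, Asada obtained ${\rm PSL}_2(\ZZ/p^r)$ for $p\geq5$
\cite{Asa85}, and he later reported countable products of copies of
$\SL_2(\ZZ_p)$ \cite{Asa13}. Ohtani \cite{Oht} used division points of abelian
varieties over maximal abelian extensions of larger fields. Kim and K\"onig
\cite{KK} found further examples, even over cyclic fields, by specializing
covers defined over $\QQ$ with control on the decomposition groups.

If ramification is allowed, far more is known. The rigid triples of Bely\u{\i}
\cite{Bel} realize the classical groups over $\Qab(t)$, see also \cite{Wal}. A
specialization of such a cover may ramify at the primes dividing the group
order, where the ramification can be wild, and at the primes where the chosen
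point meets the branch locus. Neither kind of ramification need disappear
over $\Qab$.

\subsection*{Aim and results of the paper.}
We solve the above problem for all classical groups, in every dimension and
over every finite field (see Thm.\ \ref{thm: simple} below):

\bigskip
\noindent{\bf Theorem~I.} {\it Let $S$ be a finite simple group of the form
${\rm PSL}_n(q)$, ${\rm PSU}_n(q)$, ${\rm PSp}_n(q)$ or
${\rm P}\Omega^\varepsilon_n(q)$. Then $S$ is the Galois group of an everywhere
unramified extension of a cyclotomic number field, and of infinitely many
linearly disjoint unramified extensions of $\Qab$.}
\bigskip

We know of no published result that covers even the groups ${\rm PSL}_2(q)$ for
all prime powers $q$. The proof rests on a local-global principle which is valid
for any finite group (Thm.\ \ref{thm: criterion} gives a sharper form):

\bigskip
\noindent{\bf Theorem~II.} {\it Let $Y\to\PP^1$ be a geometrically connected
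Galois cover over $\Qab$ with group $G$. Some specialization of it is an
everywhere unramified $G$-extension of $\Qab$ if and only if $Y$ has local
points at all finite places of $\Qab$.}
\bigskip

The local points take care of the wild primes. Tame ramification of order $e$
over a prime $p\equiv1 \bmod e$ is absorbed by $\QQ(\zeta_p)$, a device used in
\cite{Uch82} and \cite{KK}. We show that all other primes can be avoided. Over a
large cyclotomic number field they have residue degree at least two, so they
are sparse enough for Ekedahl's sieve.

To obtain local points, we choose a Bely\u{\i} triple whose first member
generates its own centralizer modulo scalars. Then $Y$ even has a
$\Qab$-rational point, lying over a branch point. In Sect.\ \ref{sect: covers}
we construct such triples from cyclic maximal tori.

Together with Uchida's theorem, these results give many more quotients of $\Gur$
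(see Cor.\ \ref{cor: profinite}):

\bigskip
\noindent{\bf Corollary.} {\it Let $\Gamma$ be a countably based profinite group
which is an extension of a product of alternating and classical simple groups
by a prosolvable normal subgroup. Then $\Gamma$ is the Galois group of an
unramified extension of $\Qab$. Examples are $\SL_n(\ZZ_p)$, $\SL_n(\FF_q[[t]])$
and $\SL_n(\hat\ZZ)$, for all $n$, $p$ and $q$.}
\bigskip

We do not treat the exceptional groups of Lie type or the sporadic groups.

\section{Construction of covers with a rational point}\label{sect: covers}

By a $G$-cover over a field $K$ we mean a smooth projective geometrically
connected $K$-curve $Y$ with a faithful action of $G$ over $K$ and an
isomorphism $Y/G\cong\PP^1_K$. The aim of this section is:

\begin{prop}\label{prop: covers}
Let $S$ be a nonabelian simple group which is classical or alternating. Then
there is an $S$-cover $Y\to\PP^1$ over $\Qab$ with $Y(\Qab)\neq\emptyset$.
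\end{prop}

\subsection{The basic objects.}\label{sect: objects}
Let $q=p^f$. We consider the following six cases, where $n$ is the dimension of
the natural module $V$.
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
{\bf Case:} & {\bf Conditions:} & $M$ & $V$\\
\hline\hline
L & $n\geq2$, $(n,q)\neq(2,2),(2,3)$ & $q^n-1$ & $\FF_{q^n}$\\
\hline
U & $n\in\{m,m+1\}$, $m\geq3$ odd, $(m,q)\neq(3,2)$ & $q^m+1$ &
 $\FF_{q^{2m}}\oplus\FF_{q^2}^{\,n-m}$\\
\hline
Sp & $n=2m\geq4$, $(m,q)\neq(2,2),(3,2)$ & $q^m+1$ & $\FF_{q^{2m}}$\\
\hline
O$^-$ & $n=2m\geq8$ & $q^m+1$ & $\FF_{q^{2m}}$\\
\hline
O$^+$ & $n=2m\geq8$ & $q^m-1$ & $\FF_{q^m}\oplus\FF_{q^m}$\\
\hline
O$^\circ$ & $n=2m+1\geq7$, $q$ odd & $q^m+1$ & $\FF_{q^{2m}}\oplus\FF_q$\\
\hline
\end{tabular}
\end{center}
We view $V$ as a vector space over $F$, where $F=\FF_{q^2}$ in case U and
$F=\FF_q$ otherwise. For $x\in\FF_{q^{2m}}$ put $\bar x=x^{q^m}$ and
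$Q^-(x)=\Tr_{\FF_{q^m}/\FF_q}(x\bar x)$. Outside case L, we give $V$ a
nondegenerate form $\beta$ as follows.
\begin{itemize}
\item In case U it is the hermitian form $\Tr_{\FF_{q^{2m}}/F}(x\bar y)$, with
an orthogonal unit vector added if $n=m+1$.
\item In case Sp it is the alternating form
$\Tr_{\FF_{q^{2m}}/F}(\delta x\bar y)$, where $\bar\delta=-\delta\neq0$. For even
$q$ we take $\delta=1$, so that $\beta$ is the polarization of $Q^-$.
\item In the cases O$^-$, O$^+$, O$^\circ$ it is the polarization of the
quadratic form $Q$ given by $Q^-(x)$, $\Tr_{\FF_{q^m}/F}(xy)$ and $Q^-(x)+z^2$,
respectively.
\end{itemize}
Let $I$ be the isometry group of $\beta$, with $I=\GL(V)$ in case L. Let $\Omega$
be $\SL(V)$, $\SU(V)$, $\Sp(V)$ or $\Omega(V,Q)$, according to the case. By the
standard isomorphisms (\cite{KL} Sect.\ 2.9), among them
${\rm PSU}_4(2)\cong{\rm PSp}_4(3)$ and $\Sp_4(2)'\cong{\rm PSL}_2(9)$, every
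classical simple group other than $\Sp_6(2)$ is the quotient of such an $\Omega$
by its scalars.

Fix $\lambda\in\bar F^\times$ of order $M$. Let $A\in I$ act as multiplication by
$\lambda$ on the first summand of $V$. On the second summand, if there is one,
let it act as $\lambda^{-1}$ in case O$^+$ and trivially otherwise. Our second
element has the form
\begin{equation}\label{eq: R}
R(x)=x+\phi(x)v,\qquad 0\neq v\in V,\quad 0\neq\phi\in V^*.
\end{equation}
In case L, let $R$ be a transvection which does not normalize $\langle A\rangle$.
It exists because the normalizer is solvable and $\SL(V)$ is not. In the other
cases put $\phi=\gamma\beta(\,\cdot\,,v)$, where $\gamma\in F^\times$ and $v$ has a
nonzero component in each summand of $V$. We require in addition:
\begin{itemize}
\item $\beta(v,v)=0$ and $\gamma^q=-\gamma$ in case U;
\item $\gamma=1$ in case Sp, and moreover $Q^-(v)=0$ if $q$ is even;
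\item $Q(v)\neq0$ and $\gamma=-Q(v)^{-1}$ in the orthogonal cases.
\end{itemize}
Such vectors exist. In case U with $n=m+1$ take $v=(x,1)$ with $\beta(x,x)=-1$,
and in case O$^\circ$ take $v=(x,1)$ with $x\neq0$ and $Q^-(x)=0$. The remaining
cases are clear. In the cases L, U and Sp, the element $R$ is a transvection in
$\Omega$. In the orthogonal cases, both $A$ and $R$ preserve $Q$. Set
\[
H:=\langle A,R\rangle\leq I.
\]

\begin{lem}\label{lem: eigenvalues}
Let conjugacy refer to $\GL_n(\bar F)$.
\begin{enumerate}
\item The centralizer of $A$ in $I$ is contained in
$F^\times\cdot\langle A\rangle$.
\item If $A$ is conjugate to $\zeta A$, then $\zeta=1$. Here $\zeta\in F^\times$
in case L, and $\zeta\in\bar F^\times$ in the other cases.
\item Exclude case L, and let $\FF_{q_0}$ be a proper subfield of $F$. Then
$A^{q_0}$ is not conjugate to a scalar multiple of $A$. In case U, neither is
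$A^{-1}$.
\end{enumerate}
\end{lem}

\proof
In case L the centralizer of $A$ is $\FF_{q^n}^\times=\langle A\rangle$. An
equation $\lambda^{q^j}=\zeta\lambda$ with $0<j<n$ and $\zeta\in F^\times$ would
make $q^n-1$ a divisor of the smaller number $(q^j-1)(q-1)$. This settles case L.

In the other cases let $\Sigma$ be the set of eigenvalues of $A$. It consists of
the $\lambda^{(-q)^j}$ in case U and of the $\lambda^{\pm q^j}$ otherwise, with
$0\leq j<m$, together with $1$ if $V$ has a one-dimensional summand. These $n$
eigenvalues are distinct.

{\bf (i)} It follows that an element of $\GL(V)$ commuting with $A$ acts on each
summand as multiplication by an element of that field. Suppose it is an isometry.
On a summand $\FF_{q^{2m}}$ the multiplier $x$ then satisfies $x\bar x=1$, i.e.,
$x\in\langle\lambda\rangle$. In case O$^+$ the two multipliers are inverse to
each other. The multiplier on a one-dimensional summand can be made $1$ by a
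scalar isometry. This proves the first claim.

{\bf (ii)} Suppose $\zeta\Sigma=\Sigma$ with $\zeta\neq1$. We may assume that
$\zeta$ has prime order $k$, and then $k\mid n$. If $1\in\Sigma$, then
$\zeta\in\Sigma$, whence $k=M>n$, which is absurd. So $1\notin\Sigma$, $k\mid 2m$
and $\zeta=\lambda^{\pm q^j-1}$ for some $j$. Hence $k\mid M$ and
$M\mid k(q^j\mp1)$. Since $q^m\equiv\pm1\bmod M$, we may replace $j$ by $m-j$ in
the last relation, possibly changing the sign. Therefore
\begin{equation}\label{eq: bound}
M\leq k\,(q^{\lfloor m/2\rfloor}+1).
\end{equation}
If $k=2$, then $q$ is odd and (\ref{eq: bound}) is false (note that $M=q^2+1$ if
$m=2$). So $k$ is an odd divisor of $m$. For $m=3$ we get $q^2-q+1\leq3$, i.e.,
the excluded pair $(m,q)=(3,2)$. For $m=5$ we have
$(q^5-1)/(q^2+1)\geq31/5>5$. For $m\geq6$ we have
$M/(q^{\lfloor m/2\rfloor}+1)\geq2^{m/2}-1>m$. This proves the second claim.

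{\bf (iii)} Let $\beta$ be bilinear and suppose $\Sigma^{q_0}=c\Sigma$. Both
$\Sigma$ and $\Sigma^{q_0}$ are stable under inversion. So $c^2\Sigma=\Sigma$,
and $c^2=1$ by (ii). Thus $M$ divides $2(q_0-x)$ for some
$x\in\{0,\pm1,\dots,\pm q^{m-1}\}$. But this number is nonzero, and its absolute
value is at most $2(\sqrt q+q^{m-1})<q^m-1$, since $q\geq4$.

{\bf (iv)} In case U, Zsigmondy's theorem gives a prime $r$ modulo which $p$ has
order $2fm$. Then
\begin{equation}\label{eq: r}
r\mid M,\qquad r\nmid q^2-1,\qquad r>2m\geq n.
\end{equation}
The element $u=A^{M/r}$ has order $r$ and determinant $1$. Suppose $A^x$ is
conjugate to a multiple of $A$, where $x\in\{q_0,-1\}$. Then $u^x$ is conjugate
to $cu$ for some $c$. Orders and determinants give $c^r=c^n=1$, so $c=1$.
Comparing eigenvalues, we see that $x$ lies in the subgroup
$\langle p^{2f}\rangle$ of $(\ZZ/r)^\times$. This subgroup has odd order $m$, so
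it does not contain $-1$. It also contains no $p^i$ with $0<i<2f$.
\Endproof

\subsection{Computation of the group $H$.}
We need three classification results.

\begin{rem}\label{rem: classification}
{\bf (a)} A subgroup of $\GL_n(q)$ containing a Singer cycle has a normal
subgroup $\GL_{n/d}(q^d)$, naturally embedded, for some $d\mid n$ \cite{Kan80}.

{\bf (b)} Let $n\geq3$ and let $N\leq\SL_n(F)$ be irreducible, generated by
transvections and not realizable over a proper subfield of $F$. By \cite{Wag74},
\cite{Pol} and \cite{Kan79} Thm.\ II (collected in \cite{Ebe} Thm.\ 1.4), $N$ is
conjugate to one of the following groups:
\begin{center}
\begin{tabular}{|l|l|}
\hline
{\bf Group:} & {\bf Conditions:}\\
\hline\hline
$\SL_n(F)$, $\SU_n(|F|^{1/2})$, $\Sp_n(F)$ & whenever defined\\
\hline
${\rm O}_n^\pm(F)$ & $n$ even, $p=2$\\
\hline
$C_b^{\,n-1}\rtimes S_n$ (monomial) & $p=2$, $b>1$ divides $|F|-1$\\
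\hline
$S_{n+1}$, $S_{n+2}$ (heart of the permutation module) & $n$ even, $|F|=2$\\
\hline
$3\cdot A_6$ & $n=3$, $|F|=4$\\
\hline
$3\cdot{\rm P}\Omega_6^-(3).2$ & $n=6$, $|F|=4$\\
\hline
\end{tabular}
\end{center}

{\bf (c)} Let $p$ be odd and $n\geq7$. Let $N\leq{\rm O}_n(\bar\FF_p)$ be finite,
irreducible and generated by reflections. By \cite{ZS} and \cite{Wag80}, one of
the following holds up to conjugacy in $\GL_n(\bar\FF_p)$. Either
$\Omega_n^\varepsilon(q_0)\leq N\leq{\rm O}_n^\varepsilon(q_0)$ for a power $q_0$
of $p$, or $N$ is the Weyl group of an irreducible root system, acting on
$\Lambda\otimes\bar\FF_p$ modulo the radical of its form, where $\Lambda$ is the
root lattice. The rank of $\Lambda$ is $n$, except for type $A_{n+1}$ with
$p\mid n+2$.
\end{rem}

\begin{prop}\label{prop: generation}
The group $H$ contains $\Omega$.
\end{prop}

\proof
{\bf (i)} In case L, suppose that $d>1$ in Rem.\ \ref{rem: classification} (a).
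Then $R$ is semilinear over $\FF_{q^d}$. It is not linear over this field, as its
fixed space has codimension one. So its fixed space has dimension at most $n/2$.
Hence $n=d=2$, and $R$ normalizes $\langle A\rangle$, contrary to its choice.
Thus $H=\GL(V)$.

{\bf (ii)} In the other cases put $v_i=A^iv$ and $R_i=A^iRA^{-i}$ for
$i\in\ZZ/M$. Let $N$ be the group generated by the $R_i$. It is normalized by
$A$, and we claim that it is absolutely irreducible.

The summands of $V$ are non-isomorphic irreducible $F[A]$-modules, so the $v_i$
span $V$. Let $J\leq\ZZ/M$ be generated by the $j$ with $\beta(v_j,v)\neq0$, and
let $k$ be its index. For each coset of $J$, take the span of the corresponding
$v_i$. These $k$ subspaces are mutually orthogonal, so $V$ is their direct sum,
and $A$ permutes them cyclically. Hence $A$ is conjugate to $\zeta A$ with
$\zeta$ of order $k$. By Lem.\ \ref{lem: eigenvalues}, $k=1$.

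Now let $W\neq0$ be an $N$-stable subspace of $V\otimes\bar F$. The linear forms
$\beta(\,\cdot\,,v_i)$ span $V^*$, so some $R_i$ acts nontrivially on $W$, and
then $v_i\in W$. If $v_i\in W$ and $\beta(v_j,v)\neq0$, applying $R_{i-j}$ shows
that $v_{i-j}\in W$. Since $k=1$, all $v_i$ lie in $W$. This proves the claim.

Suppose that, in some basis of $V\otimes\bar F$, the group $N$ has entries in a
proper subfield $\FF_{q_0}$ of $F$. Raising the entries of $A$ to the $q_0$-th
power gives a matrix which induces the same automorphism of $N$ as $A$. By
Schur's lemma it is a multiple of $A$, contradicting
Lem.\ \ref{lem: eigenvalues}. So $N$ is not realizable over a proper subfield.

{\bf (iii)} In case U we go through the table in
Rem.\ \ref{rem: classification} (b). The groups $\SL_n(F)$, $S_{n+1}$, $S_{n+2}$
and $3\cdot A_6$ are ruled out by the form $\beta$ and the conditions on $(n,F)$.
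If $N$ had a nonzero invariant bilinear form, $A$ would be a similitude of it.
Then $A^{-1}$ would be conjugate to a multiple of $A$, contradicting
Lem.\ \ref{lem: eigenvalues}.

For the two remaining non-unitary groups we use the element $u$ of order $r$
from (\ref{eq: r}). The monomial group contains $bn(n-1)/2$ transvections, a
number prime to $r$. So $u$ would centralize one of them and fix its centre,
which is an isotropic line. But the only line that $u$ can fix is the
one-dimensional summand of $V$, and that is not isotropic. For the last group in
the table we have $r=11$, which does not divide the order of its automorphism
group. So $u$ would centralize $N$ and be a scalar, which it is not. Hence
$N=\SU(V)$.

{\bf (iv)} Consider case Sp and the orthogonal cases with $q$ even. The only
groups in the table with a nonzero invariant bilinear form are the symplectic,
orthogonal and symmetric groups. (The monomial group contains an element
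${\rm diag}(\omega,\omega,\omega^{-2},1,\dots,1)$ which is not conjugate to its
inverse, and the last two groups contain scalars of order $3$.)

If $N$ is $S_{n+1}$ or $S_{n+2}$, then $q=2$ and $m\geq4$. All automorphisms of
$N$ are inner and $F^\times$ is trivial, so $A\in N$. The eigenvalues of a
permutation of at most $2m+2$ letters have order at most $2m+2$. This is less
than $2^m-1\leq M$, a contradiction.

If $N$ is orthogonal, it is the group of a quadratic form $Q'$ with polarization
$\beta$. Invariance under $R_i$ means $Q'(v_i)=\gamma^{-1}$, and these values
determine $Q'$. In the orthogonal cases this gives $Q'=Q$. There $N$ cannot be
$\Sp(V)$, so $N={\rm O}(V,Q)$. In case Sp it shows that $Q'$ is $A$-invariant.
Then $Q'-Q^-$ is the square of an $A$-invariant linear form, hence zero. This
contradicts $Q^-(v)=0$, so $N=\Sp(V)$.

{\bf (v)} In the orthogonal cases with $q$ odd we use
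Rem.\ \ref{rem: classification} (c). In the first alternative, $\FF_{q_0}$ is the
trace field of $N$, so it is a subfield of $F$, and $q_0=q$ by (ii). The
conjugation can then be carried out over $F$. Since the invariant form of $N$ is
unique up to a scalar, $N\geq\Omega$.

Suppose instead that $N$ is a Weyl group. As $p$ is odd, its reflections on $V$
are the reflections in the roots, and conjugation by $A$ permutes them. Such an
automorphism of $N$ is induced by an automorphism $g$ of the root system.
Indeed, the images of the simple reflections satisfy the same Coxeter relations.
Root lengths are preserved, because two different classes of reflections have
different sizes in rank at least $7$. Since the diagram is a tree, the signs of
the new roots can be chosen so as to give the same Gram matrix.

By Schur's lemma $A$ is a multiple of the reduction of $g$. Both are isometries,
so the factor is $\pm1$. Thus an integer matrix of finite order and of size at
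most $2m+2$ has an eigenvalue of order $M$ modulo $p$. For Euler's function this
gives $\varphi(M)\leq2m+2$. But $\varphi(M)\geq\sqrt M>2m+2$ unless $q=3$ and
$m\leq4$. In those cases $M\in\{28,80,82\}$ and $\varphi(M)\geq12>2m+2$. This
contradiction completes the proof.
\Endproof

\subsection{Descent to $\Qab$ and the rational point.}
The following rigidity statement refines the argument of Bely\u{\i} \cite{Bel}
(cf.\ Levelt's theorem in \cite{BH}). What we need in addition is that the
conjugating element lies in $H$.

\begin{lem}\label{lem: rigid}
Let $A',R'\in H$ be such that $A'$, $R'$ and $A'R'$ are $H$-conjugate to $A$, $R$
and $AR$, respectively. Then the pair $(A',R')$ is $H$-conjugate to $(A,R)$.
\end{lem}

\proof
We may assume $A'=A$. Write $R'=hRh^{-1}$ with $h\in H$. Then $R'$ has the form
(\ref{eq: R}) with $v'=hv$ and $\phi'=\phi\circ h^{-1}$. From the identity
\[
\det(1-tAR)=\det(1-tA)\Bigl(1-\sum_{j\geq1}\phi(A^jv)\,t^j\Bigr)
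\]
we get $\phi(A^jv)=\phi'(A^jv')$ for all $j\geq1$, hence for all $j\in\ZZ$.

Since $v$ generates the $F[A]$-module $V$, there is $c\in F[A]$ with $cv=v'$. The
equalities just obtained say that $\phi'\circ c=\phi$. In particular the kernel
of $c$ is $A$-stable and killed by $\phi$, so it is a proper $H$-stable subspace.
Hence $c$ is invertible, and $cRc^{-1}=R'$. Outside case L we have
$\phi'=\gamma\beta(\,\cdot\,,v')$, so that
\[
\beta(cA^iv,cA^jv)=\gamma^{-1}\phi'(A^{i-j}v')=\gamma^{-1}\phi(A^{i-j}v)
=\beta(A^iv,A^jv).
\]
Thus $c\in I$ in all cases. By Lem.\ \ref{lem: eigenvalues}, $c$ is a scalar
multiple of a power of $A$.
\Endproof

\noindent{\bf Proof of Prop.\ \ref{prop: covers}:}
First let $S$ belong to one of the six cases. By Prop.\ \ref{prop: generation},
the centre $Z$ of $H$ consists of scalars, and $S$ is a normal subgroup of
$\bar H=H/Z$.

Let $U=\PP^1\setminus\{0,1,\infty\}$, and let $\gamma_0,\gamma_1,\gamma_\infty$ be
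inertia generators of $\pi_1(U_{\bar\QQ})$ with product $1$. Define
$\rho_0:\pi_1(U_{\bar\QQ})\to H$ by $\gamma_0\mapsto A$ and $\gamma_1\mapsto R$.
The cyclotomic character is trivial over $\Qab$, so conjugation by any
$\sigma\in\pi_1(U_{\Qab})$ preserves the class of each $\gamma_i$. By
Lem.\ \ref{lem: rigid} there is a unique $h_\sigma\in\bar H$ with
\[
\rho_0(\sigma x\sigma^{-1})=h_\sigma\rho_0(x)h_\sigma^{-1}
\qquad\text{for all }x\in\pi_1(U_{\bar\QQ}).
\]
The map $\sigma\mapsto h_\sigma$ is a continuous homomorphism which extends
$\rho_0$ modulo $Z$. It defines an $\bar H$-cover $Y\to\PP^1$ over $\Qab$.

Let $y$ be a closed point of $Y$ over $0$ whose inertia group is generated by the
image $\bar A$ of $A$, and let $D$ be its decomposition group. The inertia group
acts faithfully on the tangent line at $y$ through roots of unity. These lie in
the ground field, so $D$ centralizes $\bar A$. If $h\in H$ maps into $D$, then
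$hAh^{-1}=\zeta A$ with $\zeta\in Z$. By Lem.\ \ref{lem: eigenvalues} we get
$\zeta=1$ and then $h\in Z\langle A\rangle$. So $D$ equals the inertia group,
which means that $y$ is $\Qab$-rational.

Next, $Y/S$ has genus zero. In the cases L, U and Sp we have $R\in\Omega$, so
$Y/S\to\PP^1$ is branched at most over $0$ and $\infty$. In the orthogonal cases
$\bar H/S$ is elementary abelian of order dividing $4$ and there are at most
three branch points, so the claim follows from the Riemann--Hurwitz formula. The
image of $y$ is a rational point of $Y/S$. Hence $Y/S\cong\PP^1$, and
$Y\to Y/S$ is the required $S$-cover.

For $S=A_n$ the same reasoning applies to the rigid triple in $S_n$ consisting
of an $n$-cycle, a transposition and an $(n-1)$-cycle (\cite{Ser} 8.3.1), since an
$n$-cycle generates its centralizer.

There remains $S=\Sp_6(2)=W/\{\pm1\}$, where $W$ is the Weyl group of type $E_7$.
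Consider the map $\mathbb{A}^7\to\mathbb{A}^7/W\cong\mathbb{A}^7$ over $\QQ$, and
let $b$ be the image of a rational vector with trivial stabilizer. The preimage
of the generic line through $b$ is irreducible and has a smooth rational point,
so it is geometrically irreducible. The same then holds for some line through
$b$ defined over $\QQ$. This gives a $W$-cover with a rational point, and we
divide it by $\{\pm1\}$.
\Endproof

\section{Unramified specializations}

Write $G_K$ for the absolute Galois group of a field $K$. Let $Y\to\PP^1$ be a
$G$-cover over $K$ and let $s\in K$ be outside the branch locus. The fibre over
$s$ is a $G$-torsor, so it defines a homomorphism
\[
\rho^{(s)}:G_K\longrightarrow G
\]
up to conjugacy. For a finite place $w$ of $\Qab$, let $\Qab_w$ be the union of
the completions at $w$ of the number fields contained in $\Qab$.

\begin{thm}\label{thm: criterion}
Let $G$ be a finite group and $Y\to\PP^1$ a $G$-cover over $\Qab$. The following
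are equivalent:
\begin{enumerate}
\item[\rm(a)] For some $s\in\Qab$, the homomorphism $\rho^{(s)}$ is everywhere
unramified.
\item[\rm(b)] $Y(\Qab_w)\neq\emptyset$ for all finite places $w$.
\item[\rm(c)] For every finite extension $E/\Qab$ there is $s\in\Qab$ such that
$\rho^{(s)}$ is everywhere unramified and $\rho^{(s)}(G_E)=G$.
\end{enumerate}
\end{thm}

\subsection{Avoiding primes of higher degree.}
We first isolate the sieve argument.

\begin{rem}\label{rem: sieve}
Let $\Phi,\Psi\in\ZZ[x_1,\dots,x_n]$ be coprime over $\QQ$. Consider the
$x\in\ZZ^n$ for which $\Phi(x)$ and $\Psi(x)$ have a common prime factor larger
than $B$. The upper density of this set, measured in cubes centred at the
origin, tends to $0$ as $B\to\infty$. This is due to Ekedahl \cite{Eke91}, see
also \cite{Poo} Lem.\ 5.1.
\end{rem}

\begin{lem}\label{lem: sieve}
Let $K/\QQ$ be a finite Galois extension and $d\geq1$. Let $T$ be a finite set of
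prime numbers containing those which ramify in $K$ and those $\leq d$. Let
$P\in\OO_K[1/T][t]$ be separable of degree $d$, with a unit as leading
coefficient. Then there is $x\in\OO_K$ such that every prime of $\OO_K[1/T]$
containing $P(x)$ lies over a prime number which splits completely in $K$.
\end{lem}

\proof
Call a prime $\mathfrak p$ of $\OO_K[1/T]$ bad if its residue degree is at least
two. We have to find $x$ such that $P(x)$ lies in no bad prime.

Choose a $\ZZ$-basis $\omega_1=1,\omega_2,\dots,\omega_n$ of $\OO_K$ and identify
$\OO_K$ with $\ZZ^n$. Let $\Phi\in\ZZ[x_1,\dots,x_n]$ be the norm of
$P(\sum x_i\omega_i)$, multiplied by a product of powers of primes in $T$ to
clear denominators. Up to a constant, $\Phi$ is the product of the polynomials
\[
x_1+\sigma(\omega_2)x_2+\dots+\sigma(\omega_n)x_n-\alpha ,
\]
where $\sigma\in\Gal(K/\QQ)$ and $\alpha$ is a root of $\sigma P$. These factors
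are distinct, so $\Phi$ is coprime to $\Psi=\partial\Phi/\partial x_1$.

Suppose $P(x)$ lies in a bad prime $\mathfrak p$ over $p$. Then so does $P(x+p)$.
Hence $p^2$ divides both $\Phi(x)$ and $\Phi(x+p)$, and it follows that
$p\mid\Psi(x)$. By Rem.\ \ref{rem: sieve}, the $x$ for which this happens with
some $p>B$ form a set whose upper density tends to $0$ as $B\to\infty$.

On the other hand, $P$ has at most $d$ roots modulo each $\mathfrak p$. So the
$x$ for which $P(x)$ avoids all bad primes over prime numbers $p\leq B$ have
density at least
\[
\prod_{p\notin T}\bigl(1-d/p^2\bigr)^n>0 .
\]
This bound does not depend on $B$. The lemma follows by taking $B$ large.
\Endproof

\subsection{Choice of the specialization.}
We obtain surjectivity by prescribing Frobenius classes, as in \cite{Eke90}. In
order to keep it over $\Qab$, we prescribe different classes at two places over
the same prime number.

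\medskip
\noindent{\bf Proof of Thm.\ \ref{thm: criterion}:}
Clearly (c) implies (a). The field $\Qab_w$ is henselian with algebraically
closed residue field, so an unramified torsor over it is trivial. Hence (a)
implies (b). Now assume (b), and let $E$ be given.

{\bf (i)} Choose a number field $K_0\subset\Qab$ over which the $G$-cover is
defined. Let $\Delta\in K_0[t]$ be a monic separable polynomial of degree
$d\geq1$ which vanishes at the finite branch points. Let $T_0$ be a finite set of
prime numbers containing the prime divisors of $|G|$ and the primes $\leq d$. We
take it so large that $\Delta$ has coefficients in $\OO_{K_0}[1/T_0]$ and that
the cover extends to an \'etale $G$-torsor over
\[
\mathcal U={\rm Spec}\,\OO_{K_0}[1/T_0][t,\Delta^{-1}]
\]
whose fibres over $\OO_{K_0}[1/T_0]$ are geometrically connected.

A point of $Y(\Qab_w)$ is defined over the completion of a number field, and the
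places of $\Qab$ over $T_0$ form a compact space. So there is a field
$K=\QQ(\zeta_\nu)\supseteq K_0$, with $\nu$ a multiple of $4|G|$, such that
$Y(K_v)\neq\emptyset$ for all places $v$ of $K$ over $T_0$. After enlarging $E$,
we may write $E=E_0\Qab$, where $E_0\supseteq K$ is a finite Galois extension
of $\QQ$.

By the Chebotarev theorem for function fields, if the residue field $\FF_v$ is
large enough, then every conjugacy class of $G$ is the Frobenius class of a point
of $\mathcal U(\FF_v)$. Choose distinct prime numbers $r_g\notin T_0$, one for
each $g\in G$, which are large enough in this sense and split completely in
$E_0$. Since $K\neq\QQ$, there are two different places $v_g$ and $v_g'$ of $K$
over $r_g$. Let $T$ consist of $T_0$, the prime divisors of $\nu$ and the $r_g$.

{\bf (ii)} For each place $v$ of $K$ over $T$ we define a nonempty open set
$W_v\subset\mathcal U(K_v)$.

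If $v$ lies over $T_0$, let $W_v$ be the set of points of $\mathcal U(K_v)$ which
lift to $Y(K_v)$. It is open because the cover is \'etale over $\mathcal U$. It
is nonempty because a smooth curve with one $K_v$-point has infinitely many.

For the other $v$, let $W_v\subset\OO_v$ be the residue class of a point of
$\mathcal U(\FF_v)$. Such a point exists since $|\FF_v|>d$. At $v_g$ we choose
it with Frobenius conjugate to $g$, and at $v_g'$ with trivial Frobenius.

The ring $\OO_K[1/T]$ is dense in the product of these $K_v$. So there are
$s_0\in\OO_K[1/T]$ and a product $a$ of powers of primes in $T$ such that
$s_0+a\OO_K\subset W_v$ for all $v$ over $T$. Apply Lem.\ \ref{lem: sieve} to
$P(t)=\Delta(s_0+at)$, and put $s=s_0+ax$ with the resulting $x$. We consider
$\rho^{(s)}:G_K\to G$.

{\bf (iii)} We claim that $\rho^{(s)}$ becomes unramified over $\Qab$. Let $v$ be
a place of $K$ over the prime number $p$. If $p\in T_0$, the fibre over $s$ has a
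$K_v$-point, so $\rho^{(s)}$ is trivial on the decomposition group. If
$p\notin T_0$ and $\Delta(s)$ is a unit at $v$, then $s\in\mathcal U(\OO_v)$, so
$\rho^{(s)}$ is unramified at $v$. This covers all $p\in T$.

In the remaining case $p$ splits completely in $K$, by the choice of $x$. Thus
$K_v=\QQ_p$ and $p\equiv1\bmod|G|$. The inertia group therefore acts through a
cyclic tame quotient of order dividing $p-1$. Since $\QQ_p(\zeta_p)/\QQ_p$ has
ramification index $p-1$, the inertia group of $\QQ_p(\zeta_p)$ acts trivially.
As $\Qab$ has no real places, the claim follows.

{\bf (iv)} Let $L$ be the fixed field of the kernel of $\rho^{(s)}$, and put
$L'=L\cap E$, so that $\rho^{(s)}(G_E)=\Gal(L/L')$. The field $L'E_0$ lies between
$E_0$ and $E_0\Qab$. Hence it is the compositum of $E_0$ with an abelian number
field, and so it is Galois over $\QQ$.

Let $g\in G$. The place $v_g'$ splits completely in both $L$ and $E_0$, so
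$L'E_0$ has a completion equal to $\QQ_{r_g}$. Therefore $r_g$ splits completely
in $L'E_0$. In particular $v_g$ splits completely in $L'$, and so $\Gal(L/L')$
contains a conjugate of $g$. By Jordan's theorem, a subgroup of $G$ which meets
every conjugacy class is $G$ itself.
\Endproof

\section{Unramified extensions of cyclotomic fields}

\subsection{Simple groups.}
We first explain how to pass from $\Qab$ to number fields.

\begin{rem}\label{rem: finite level}
An unramified $G$-extension of $\Qab$, with $G$ finite, has the form $L\Qab$ for
a $G$-extension $L$ of a cyclotomic number field $K$ with $L\cap\Qab=K$. For each
$\QQ(\zeta_\nu)\supseteq K$, the places of $L(\zeta_\nu)$ which ramify over
$\QQ(\zeta_\nu)$ form a finite set. These sets form an inverse system with empty
limit, so one of them is empty. Hence $L(\zeta_\nu)/\QQ(\zeta_\nu)$ is an
everywhere unramified $G$-extension for all multiples $\nu$ of a fixed integer.
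\end{rem}

\begin{thm}\label{thm: simple}
Let $S$ be a nonabelian simple group which is classical or alternating, and let
$E/\Qab$ be a finite extension. Then $\Qab$ has an unramified $S$-extension which
is linearly disjoint from $E$. Moreover, $\QQ(\zeta_\nu)$ has an everywhere
unramified $S$-extension for all multiples $\nu$ of an integer depending only
on $S$.
\end{thm}

\proof
The cover of Prop.\ \ref{prop: covers} satisfies condition (b) of
Thm.\ \ref{thm: criterion}, so it satisfies (c). This is the first claim. The
second follows from Rem.\ \ref{rem: finite level}.
\Endproof

Taking for $E$ the compositum of the extensions already constructed, we obtain
Theorem~I.

\subsection{Embedding problems and profinite groups.}
Let $\mathcal C$ be the class of finite groups whose quotient by the solvable
radical is a direct product, possibly empty, of nonabelian alternating and
classical simple groups. This class is closed under taking quotients. For
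abelian kernels, the following proof uses the method of \cite{Uch82}.

\begin{prop}\label{prop: embedding}
Let $G\in\mathcal C$ and let $N$ be a normal subgroup of $G$. Every surjection
$\psi:\Gur\to G/N$ lifts to a surjection $\Gur\to G$.
\end{prop}

\proof
By induction we may assume that $N$ is a minimal normal subgroup. Put
$\bar G=G/N$.

{\bf (i)} If $N$ is nonabelian, it maps isomorphically onto one of the simple
factors $S$ of $G$ modulo its radical. Then $G\cong\bar G\times S$. We apply
Thm.\ \ref{thm: simple}, with $E$ the field cut out by $\psi$.

{\bf (ii)} Let $N$ be abelian and without a complement in $G$. By \cite{Uch82},
$\Gur$ has cohomological dimension at most one, so $\psi$ lifts to a homomorphism
$\Gur\to G$. Its image meets $N$ in a normal subgroup of $G$. This subgroup is
nontrivial, since the image is not a complement. So the lift is surjective.

{\bf (iii)} Finally let $G=N\rtimes\bar G$, where $N$ is an irreducible
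$\FF_\ell[\bar G]$-module. Then $G$ is a quotient of
$\FF_\ell[\bar G]\rtimes\bar G$, and it suffices to treat the latter group. By
Rem.\ \ref{rem: finite level}, $\psi$ comes from an unramified $\bar G$-extension
$L$ of $K=\QQ(\zeta_\nu)$, where $4\ell\mid\nu$ and $L\cap\Qab=K$.

Choose a prime number $r$ which splits completely in the ray class field of $L$
modulo $\ell^3$. Then $r\equiv1\bmod\ell$, and a prime of $L$ over $r$ has a
generator $x\equiv1\bmod\ell^3$. Let $L'$ be obtained from $L$ by adjoining the
$\ell$-th roots of all $g(x)$, $g\in\bar G$. The primes $(g(x))$ are distinct. By
Kummer theory, $\Gal(L'/L)$ is the direct product of their inertia groups, each
of order $\ell$, and it is isomorphic to $\FF_\ell[\bar G]$. An extension by this
induced module splits, so
\[
\Gal(L'/K)\cong\FF_\ell[\bar G]\rtimes\bar G .
\]
Each $g(x)$ is a local $\ell$-th power at the places over $\ell$. Hence $L'/K$ is
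ramified only at the prime of $K$ below $x$, with ramification index $\ell$. This
ramification disappears over $K(\zeta_r)$. So $L'\Qab/\Qab$ is unramified.

It remains to show that $K'=L'\cap\Qab$ equals $K$. There are other primes of $K$
over $r$, and $K'/K$ is unramified at these. Since $K'$ is Galois over $\QQ$, it
is unramified at all primes over $r$. So $LK'$ is fixed by the inertia groups
which generate $\Gal(L'/L)$. Thus $K'\subset L$, and $K'=K$.
\Endproof

\begin{cor}\label{cor: profinite}
Every countably based profinite group whose finite continuous quotients lie in
$\mathcal C$ is the Galois group of an unramified extension of $\Qab$.
\end{cor}

\proof
Write the group as the limit of a sequence of surjections between groups in
$\mathcal C$, and apply Prop.\ \ref{prop: embedding} at each step.
\Endproof

\begin{rem}
The corollary applies to $\SL_n(\OO)$ for every complete noetherian local ring
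$\OO$ with finite residue field $\FF_q$. Indeed, the kernel of the map to
${\rm PSL}_n(q)$ is prosolvable, and ${\rm PSL}_n(q)$ is simple or solvable. It
also applies to all perfect central extensions of the classical simple groups,
and to countable products of the groups just named.
\end{rem}

\end{document}
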